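\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A unique complete metric emerging to a massive field in quantum cosmological space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A massive test Klein-Gordon field on a quantum FRW space-time has so far been assigned either a dressed metric that changes from mode to mode, or a common metric together with a time-dependent mass. We show that neither is necessary. After a rescaling of the field, the test-field dynamics is exactly QFT with the original constant mass on one isotropic metric, whose proper time is infinite to the past and to the future. We classify all metrics that can arise from local linear redefinitions of the field. Among the homogeneous ones, the complete metric is unique if the mean volume and the mean inverse volume grow more slowly than every Gaussian in time, and this threshold is sharp. In loop quantum cosmology with dust these conditions hold on a dense set of states. There the new metric is causally geodesically complete and we find its late-time form, while the anisotropy of the earlier direction-dependent metric turns out never to decay.
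\end{abstract}

\maketitle

In quantum gravity the geometry of space-time is described by a state, and a metric tensor has to be recovered from that state. An operational way to recover it is to ask on which classical space-time matter appears to move. The question can be studied in detail in quantum cosmology, where the geometry has finitely many degrees of freedom. Loop Quantum Cosmology (LQC) is a convenient example, because its states pass through a bounce and so provide a background at all times \cite{APS}.

Ashtekar, Kami\'nski and Lewandowski placed a test Klein-Gordon (K-G) field on such a background \cite{AKL}. Its evolution depends on the geometry through a few expectation values. For a massless field these can be assembled into one classical metric, the \emph{dressed metric} \cite{AAN}, on which all the modes propagate. The same is true on Bianchi I backgrounds \cite{DLT}.

For a massive field there is one expectation value too many, and three ways around this have been proposed. Dapor and Lewandowski \cite{DL} kept the mass and gave up isotropy: each mode is assigned a Bianchi I metric stretched along its momentum (see also \cite{TF}). Assanioussi, Dapor and Lewandowski \cite{ADL} kept the mass and isotropy, and obtained a ``rainbow'' metric that depends on the wave number. Its dispersion relation was shown to be exactly quadratic in \cite{TLL}, and it was extended to anisotropic backgrounds in \cite{AD}. The third way keeps the metric of the massless field and makes the mass depend on time \cite{AAN,AD}. One has thus had to choose between a common metric and a constant mass, and the effective space-time of a massive field has been regarded as non-unique \cite{AD}.

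The purpose of this paper is to remove that choice. All three constructions keep the normalization of the field fixed. Once it is left free, \emph{all the modes propagate exactly, with the original mass, on a single isotropic metric, and completeness determines this metric uniquely}. No semiclassical or adiabatic expansion is involved.

Some of the tools are familiar. Trading a varying mass for a conformal factor goes back to Dicke \cite{Dicke}. Time-dependent rescalings of cosmological fields were used in \cite{CMOV} to select a Fock representation and in \cite{LRVP} to relate particular FRW space-times, and conformal maps were applied to superposed geometries in \cite{KHCB}. The equation we obtain for the conformal factor is of the logistic type met in the Yamabe problem with negative curvature \cite{AM,PRS}. Our existence proof follows the usual exhaustion method, and volume growth is known to govern the uniqueness of solutions that obey two-sided bounds \cite{PRS}. We assume no such bounds, and we give all the proofs.

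We first fix the model and compute the moments of the polymer geometry. Then we classify the dressed metrics of a massive field, prove existence and uniqueness, and compare the outcome with the metric of \cite{DL}. The general results use only a few properties of the background, so they are not tied to LQC.

\section{The Model and Its Quantization}
\label{model}

We use the model of \cite{DL}. The geometry is flat FRW, space is a torus of unit coordinate volume, and an irrotational dust field $T\in\mathbb{R}$ serves as the clock \cite{HP}. A dot denotes $\partial_T$. The matter is a real, minimally coupled K-G field $\phi$ of mass $m>0$, with momentum $\pi$. The Hamiltonian constraint becomes a Schr\"odinger equation with generator $\widehat H_G+\widehat H_M$, where $\widehat H_G$ acts on the geometry and
\begin{align}\label{HM}
\widehat H_M=\frac12\int d^3x\left[\hat a^{-3}\pi^2+\hat a\,(\nabla\phi)^2+m^2\hat a^3\phi^2\right].
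\end{align}
The scale factor $\hat a$ is a positive self-adjoint operator with trivial kernel, and its powers are defined by the spectral theorem.

The background is a normalized state $\Psi_o(T)=e^{-i\widehat H_GT/\hbar}\Psi_o$. It will enter through the three functions
\begin{align}\label{ABC}
A(T):=\langle\hat a^{-3}\rangle,\qquad B(T):=\langle\hat a\rangle,\qquad C(T):=\langle\hat a^{3}\rangle .
\end{align}
Throughout the paper we assume that they are finite and smooth on $\mathbb{R}$. Jensen's inequality gives
\begin{align}\label{jensen}
AC\ \ge\ AB^3\ \ge\ 1,
\end{align}
and both inequalities are strict unless $\Psi_o(T)$ is an eigenstate of $\hat a$. For uniqueness we will also need a growth condition:
\begin{align}\label{growth}
\text{for every }\epsilon>0\text{ there is a }K\text{ such that}\quad AC^2\le Ke^{\epsilon T^2}\quad\text{for all }T .
\end{align}
It holds whenever $A$ and $C$ grow more slowly than every Gaussian. In particular it allows power-law and de Sitter expansion.

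\section{Moments of the Polymer Geometry}
\label{polymer}

In the polymer quantization used in \cite{DL}, the dynamics preserves a lattice of volume eigenstates $|n\rangle$, $n=1,2,\dots$. On this lattice $\hat a^3=a_0^3\,\hat n$ and $\widehat H_G=\hbar\omega\widehat E$, where $a_0$ and $\omega$ are positive constants and
\begin{align}\label{E}
\widehat E|n\rangle=2n|n\rangle-\sqrt{n(n+1)}\,|n+1\rangle-\sqrt{n(n-1)}\,|n-1\rangle .
\end{align}
The model is exactly solvable \cite{HP2}; for the $su(1,1)$ structure behind such solutions see \cite{Boj,LM}. We need the late-time behaviour of the moments (\ref{ABC}), so we derive it here.

Equation (\ref{E}) is the recurrence of the Laguerre polynomials. Hence the unitary map $|n\rangle\mapsto n^{-1/2}e^{-E/2}L^{(1)}_{n-1}(E)$ onto $L^2(\mathbb{R}_+,E\,dE)$ turns $\widehat E$ into multiplication by $E$. Let $\mathcal S$ be the space of smooth functions on $[0,\infty)$ that decay rapidly with all their derivatives. It contains all finite combinations of the $|n\rangle$, and on it Laguerre's equation gives $\hat n\varphi=-(E\varphi)''+E\varphi/4$. We take $\Psi_o=\varphi\in\mathcal S$. The evolved state $e^{-isE}\varphi$, with $s=\omega T$, is a smooth curve in $\mathcal S$, so $A$, $B$ and $C$ are finite and smooth.

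The Heisenberg operator $\hat n(s)=e^{isE}\hat ne^{-isE}$ acts as
\begin{align}\label{ns}
\hat n(s)\varphi=\hat n\varphi+2is(E\varphi)'+s^2E\varphi .
\end{align}
Thus $C$ is a quadratic polynomial in $T$. Since $A\le a_0^{-3}$, condition (\ref{growth}) holds.

By (\ref{ns}), $s^{-2}\hat n(s)\to\widehat E$ on the common core $\mathcal S$ as $|s|\to\infty$. The convergence therefore holds in the strong resolvent sense \cite{RS}, and the probability distribution of $s^{-2}\hat n(s)$ tends weakly to that of $\widehat E$. Its second moment stays bounded, so its moments of order $1/3$ and $1$ converge as well.

The moment of order $-1$ needs a separate argument. For $\eta,\varphi\in\mathcal S$ put $Q_s(\eta,\varphi):=\langle\eta|\hat n(s)^{-1}|\varphi\rangle$. The function $\xi=(\varphi-\varphi(0)e^{isE-E/2})/E$ belongs to $\mathcal S$ and satisfies $\hat n(s)\xi=(s^2+\frac14)\varphi+2is\varphi'-\varphi''$. Consequently
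\begin{align}\label{Q}
\left(s^2+\tfrac14\right)Q_s(\eta,\varphi)+Q_s(\eta,2is\varphi'-\varphi'')
=\int_0^\infty\bar\eta\left(\varphi-\varphi(0)e^{isE-E/2}\right)dE .
\end{align}
The right-hand side tends to $\int\bar\eta\varphi\,dE$. Since $\hat n\ge1$, we have $Q_s=O(1)$ for every fixed pair of arguments. Equation (\ref{Q}) improves this to $O(|s|^{-1})$, and a second application improves it to $O(s^{-2})$. A third gives $s^2Q_s(\varphi,\varphi)\to\int|\varphi|^2dE=\langle\widehat E^{-1}\rangle$. Altogether,
\begin{align}\label{late}
\lim_{|T|\to\infty}\frac{\langle\hat a^{3\beta}\rangle}{(a_0^3\omega^2T^2)^{\beta}}=\langle\widehat E^{\beta}\rangle,\qquad\beta=-1,\ \tfrac13,\ 1 .
\end{align}

Finally, consider band matrices in the basis $|n\rangle$ whose diagonals are $O(n^\beta)$, each finite difference along a diagonal lowering the order by one. The commutator with $\widehat E$ preserves this class, because the terms of order $n^{\beta+1}$ cancel. The expectation value of such a matrix is bounded by a multiple of $\langle\hat n^\beta\rangle$. Hence $\dot A/A$ and $\ddot A/A$ are bounded, and likewise for $B$ and $C$.

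\section{The Test Field on the Quantum Space-Time}
\label{QFT}

As in \cite{AKL,DL}, the test-field approximation consists in replacing the geometric operators in (\ref{HM}) by their expectation values. A mode of momentum $\vec k$ then evolves according to
\begin{align}\label{mode}
i\hbar\,\partial_T\psi=\frac12\left[A\,\hat p^2+\left(B|\vec k|^2+m^2C\right)\hat q^2\right]\psi .
\end{align}
For the whole field, in the Heisenberg picture, we have
\begin{align}\label{heis}
\dot\phi=A\pi,\qquad\dot\pi=(B\Delta-m^2C)\phi,\qquad[\phi(\vec x),\pi(\vec y)]=i\hbar\,\delta(\vec x-\vec y).
\end{align}
No further approximation will be made.

\subsection{What counts as a dressed metric}

Put $D:=(B^3/A)^{1/2}$. The dressed metric of the massless field is
\begin{align}\label{go}
\bar g_o=-\bar N_o^2dT^2+\bar a^2d\vec x^{\,2},\qquad\bar N_o^2=AD,\qquad\bar a^2=D/B ,
\end{align}
and $D$ is its volume density. In terms of its wave operator $\Box_o$, equations (\ref{heis}) read
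\begin{align}\label{alpha}
(\Box_o-m^2\alpha^2)\phi=0,\qquad\alpha^2:=\frac CD=\left(\frac{AC^2}{B^3}\right)^{1/2}.
\end{align}
This is the description with a time-dependent mass. The same function $\alpha$ gives the metric that \cite{DL} assigns to modes moving along the unit vector $\vec n$,
\begin{align}\label{gn}
\bar g_{\vec n}=\bar g_o+(\alpha^2-1)\left(-\bar N_o^2dT^2+\bar a^2(\vec n\cdot d\vec x)^2\right).
\end{align}
From (\ref{jensen}) we obtain
\begin{align}\label{ineq}
AC\ge1,\qquad AD\ge1,\qquad\alpha\ge1 ,
\end{align}
with $\alpha=1$ only in an eigenstate of $\hat a$.

The metrics of \cite{DL,ADL} are found by matching (\ref{mode}) with the Hamiltonian on a classical space-time, using the same variables $\hat q$ and $\hat p$. However, a K-G field is characterized by its field equation and its commutators, and nothing forces it to be $\phi$ itself. We require only that it be built from $\phi$ locally and linearly.

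Let $g$ be a smooth Lorentzian metric for which the slices $T=const$ are spacelike, with lapse $N$ and spatial determinant $h$. We call $g$ a \emph{dressed metric} for the mass $m$ if there is a field
\begin{align}\label{chi}
\chi=L_1\phi+L_2\pi
\end{align}
that obeys $(\Box_g-m^2)\chi=0$ and the canonical commutation relations of $g$. Here $L_1$ and $L_2$ are spatial differential operators of finite order, with smooth real coefficients depending on $(T,\vec x)$. Further time derivatives give nothing new, because (\ref{heis}) eliminates them. The metric must serve all the modes at once, and no symmetry is imposed on it.

\subsection{Classification}

By (\ref{heis}), $\dot\chi=[\dot L_1+L_2(B\Delta-m^2C)]\phi+[\dot L_2+AL_1]\pi$. Therefore $[\chi(\vec x),\dot\chi(\vec y)]$ is $i\hbar$ times the kernel of
\begin{align}\label{W}
W=AL_1L_1^t+L_2(m^2C-B\Delta)L_2^t+L_1\dot L_2^t-L_2\dot L_1^t ,
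\end{align}
where $t$ denotes the formal transpose. The commutation relations of $g$ require $W$ to be multiplication by $N/\sqrt h$.

Let $d\ge0$ be the least integer such that $L_1$ has order at most $d$ and $L_2$ has order at most $d-1$, where order $-1$ means $L_2=0$. Let $l_1$ and $l_2$ be their symbols of these orders. Suppose that $d\geq1$. The last two terms of (\ref{W}) have order at most $2d-1$, so the symbol of $W$ of order $2d$ is
\begin{align}
A|l_1|^2+B|\vec k|^2|l_2|^2 .
\end{align}
By the choice of $d$ it does not vanish identically, which is a contradiction. Hence $L_2=0$, and $L_1$ is a function with $AL_1^2=N/\sqrt h$. Up to a sign, $\phi=f\chi$ for a smooth function $f>0$.

Now let $G^{\mu\nu}=\mathrm{diag}(-1/A,B,B,B)$ and $\mathcal P=\partial_\mu G^{\mu\nu}\partial_\nu-m^2C$, so that the field equation is $\mathcal P\phi=0$. We have the identity
\begin{align}\label{conj}
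f\,\mathcal P(f\chi)=\partial_\mu\left(f^2G^{\mu\nu}\partial_\nu\chi\right)+(f\,\mathcal Pf)\,\chi .
\end{align}
This operator and $\sqrt{-g}\,(\Box_g-m^2)$ have the same coefficient of $\partial_T^2$, namely $-f^2/A=-\sqrt h/N$. Their difference contains at most one time derivative and annihilates every solution. Since Cauchy data can be chosen freely on each slice, the difference vanishes. Comparing coefficients gives
\begin{align}
\sqrt{-g}\,g^{\mu\nu}=f^2G^{\mu\nu},\qquad f\,\mathcal Pf=-m^2\sqrt{-g}.
\end{align}
The first relation says that $g=f^2\bar g_o$, so $\sqrt{-g}=Df^4$. The second then becomes $\Box_of=m^2f(\alpha^2-f^2)$. Conversely, if $f$ is a positive solution of this equation, then (\ref{conj}) shows that $\chi=\phi/f$ obeys the K-G equation of $f^2\bar g_o$, and its commutators are the canonical ones.

The metric $f^2\bar g_o$ is invariant under spatial translations exactly when $f$ depends on $T$ alone. In that case the equation is
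\begin{align}\label{ode}
\mathcal Lf=m^2f\,(f^2-\alpha^2),\qquad\mathcal L:=\frac1D\,\partial_T\,\frac1A\,\partial_T .
\end{align}
We have obtained the following classification.

\medskip\noindent\textbf{Result 1.} \emph{Every dressed metric is conformal to $\bar g_o$. The homogeneous ones are precisely the metrics $f^2\bar g_o$ with $f(T)$ a positive solution of (\ref{ode}). In particular, they are all isotropic.}\medskip

Note that $f=1$ is a solution only if $\alpha\equiv1$. This is the obstruction found in \cite{DL}, and it shows that the rescaling cannot be avoided.

The equivalence can also be checked mode by mode. The unitary map
\begin{align}\label{unitary}
\tilde\psi(Q)=\sqrt f\,\exp\!\left(-\frac{if\dot f}{2\hbar A}Q^2\right)\psi(fQ)
\end{align}
does not depend on $\vec k$. It turns (\ref{mode}) into
\begin{align}\label{newmode}
i\hbar\,\partial_T\tilde\psi=\frac12\left[-\frac{\hbar^2A}{f^2}\,\partial_Q^2+\left(f^2B|\vec k|^2+m^2Cf^2+fD\,\mathcal Lf\right)Q^2\right]\tilde\psi .
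\end{align}
By (\ref{ode}), the last two terms in the round bracket add up to $m^2Df^4$. With $N=f\bar N_o$ and $a=f\bar a$ the three coefficients are $A/f^2=N/a^3$, $f^2B=Na$ and $Df^4=Na^3$, as required for a field of mass $m$ on an FRW space-time.

\subsection{Existence for all times}

Equation (\ref{ode}) has many local solutions, but they can blow up or reach zero in finite time. We need a positive solution on all of $\mathbb{R}$. We call its metric \emph{complete} if the proper time $\int N\,dT$ of comoving observers diverges both to the past and to the future. This is necessary for geodesic completeness.

We begin with an estimate valid for every solution defined on $|T|\le L+1/m$. Let $\zeta$ equal $1$ on $[-L,L]$ and fall linearly to $0$ at $|T|=L+1/m$. Multiply (\ref{ode}) by $\zeta^4Df$ and integrate by parts:
\begin{align}
\int\zeta^4\left(\frac{\dot f^2}A+m^2Df^4\right)dT=\int\left(m^2\zeta^4Cf^2-\frac{4\zeta^3\dot\zeta f\dot f}A\right)dT .
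\end{align}
Since $4|\zeta^3\dot\zeta f\dot f|\le\frac12\zeta^4\dot f^2+8\zeta^2\dot\zeta^2f^2$, the integrand on the right is at most $\zeta^4\dot f^2/2A+\zeta^2f^2Y$, where $Y=m^2\zeta^2C+8\dot\zeta^2/A$. Next, $\zeta^2f^2Y\le\frac12m^2\zeta^4Df^4+Y^2/(2m^2D)$. By (\ref{ineq}) we have $Y\le9m^2C$ and $1/D\le A$. Absorbing the terms with $f$ on the left gives
\begin{align}\label{apriori}
\int_{-L}^{L}\left(\frac{\dot f^2}A+m^2Df^4\right)dT\ \le\ 81\,m^2\int_{|T|\le L+1/m}AC^2\,dT .
\end{align}

For $R>0$, minimize
\begin{align}
I_R[f]=\int_{-R}^{R}\left(\frac{\dot f^2}{2A}+\frac{m^2}4D\,(f^2-\alpha^2)^2\right)dT
\end{align}
over $f\in H^1(-R,R)$ with $f(\pm R)=\alpha(\pm R)$. A minimizer exists, because $I_R$ is coercive and weakly lower semicontinuous. Replace it by its absolute value, and then cut it off at the minimum and the maximum of $\alpha$ on $[-R,R]$. Neither step increases $I_R$ or changes the boundary values. So there is a minimizer $f_R$ with $\inf\alpha\le f_R\le\sup\alpha$. It is a smooth solution of the Euler-Lagrange equation, which is (\ref{ode}).

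By (\ref{apriori}), the $f_R$ are bounded in $H^1(-L,L)$ for each fixed $L$ as $R\to\infty$. A subsequence therefore converges uniformly on compact sets to a function $f_*$. The limit solves (\ref{ode}) in the sense of distributions, hence is smooth. Its lapse satisfies $N_*=f_*\bar N_o\ge\inf\alpha\ge1$ by (\ref{ineq}).

\medskip\noindent\textbf{Result 2.} \emph{For every background state with finite smooth moments (\ref{ABC}) and every $m>0$, there is a complete isotropic dressed metric $g_*=f_*^2\,\bar g_o$. It satisfies $1\le\inf\alpha\le f_*\le\sup\alpha$, where the supremum may be infinite.}

\subsection{Uniqueness}

Assume now the growth condition (\ref{growth}). Let $f_1$ and $f_2$ be positive solutions on $\mathbb{R}$ with $f_1(T_0)>f_2(T_0)$, and let $N_i=f_i\bar N_o$ be their lapses. Define
\begin{align}
u:=\frac{f_1}{f_2},\qquad P:=\frac{f_2\dot f_1-f_1\dot f_2}A=\frac{f_2^2\,\dot u}A .
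\end{align}
Equation (\ref{ode}) gives
\begin{align}\label{Pdot}
\dot P=m^2Df_1f_2\,(f_1^2-f_2^2).
\end{align}
Reversing time if necessary, we may assume that $P(T_0)\ge0$. As long as $u>1$ the function $P$ increases, and as long as $P>0$ the function $u$ increases. So $P$ and $u$ are increasing, and $P$ is positive, for all $T>T_0$. Combining (\ref{Pdot}) with $AD=\bar N_o^2$ we find
\begin{align}\label{key}
\frac{\dot P}P\,\frac{\dot u}u=m^2(N_1^2-N_2^2)\ \ge\ \kappa^2N_1^2,\qquad\kappa^2:=m^2\left(1-u(T_0)^{-2}\right)>0 .
\end{align}

Suppose that $N_1\ge\nu$ for $T>T_0$, with a constant $\nu>0$. We claim that the smaller solution then has finite proper time:
\begin{align}\label{claim}
\int_{T_0}^\infty N_2\,dT<\infty .
\end{align}
By (\ref{Pdot}), $\dot P\le m^2Df_1^4$. Hence (\ref{apriori}) and (\ref{growth}) show that $P$ grows more slowly than every Gaussian. Set $\epsilon=\kappa^2\nu^2/\log4$. There is then an $R_0>\max(T_0,0)$ such that
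\begin{align}
\int_R^{2R}\frac{\dot P}P\,dT\le\epsilon R^2\qquad\text{for all }R\ge R_0 .
\end{align}
Integrate the square root of (\ref{key}) over $[R,2R]$ and apply the Cauchy-Schwarz inequality. This gives
\begin{align}
\kappa^2\nu^2R^2\le\epsilon R^2\log\frac{u(2R)}{u(R)} ,
\end{align}
that is, $u(2R)\ge4u(R)$. Thus $u(2^jR_0)\ge4^j$ for all $j\ge0$. Now divide (\ref{key}) by $u^2$, use $N_2=N_1/u$, and repeat the step:
\begin{align}
\kappa^2\left(\int_R^{2R}N_2\,dT\right)^2\le\epsilon R^2\int_R^{2R}\frac{\dot u}{u^3}\,dT\le\frac{\epsilon R^2}{2u(R)^2}.
\end{align}
For $R=2^jR_0$, the integral of $N_2$ over $[R,2R]$ is therefore at most a constant times $2^{-j}$. Summing over $j$ proves (\ref{claim}).

Let $f$ be any positive solution on $\mathbb{R}$. If $f>f_*$ at some time, take $f_1=f$ and $f_2=f_*$. Then $N_1>N_*\ge1$ on the relevant half-line, and (\ref{claim}) contradicts $N_*\ge1$. If $f<f_*$ at some time, take $f_1=f_*$ and $f_2=f$. Then (\ref{claim}) says that $f^2\bar g_o$ is incomplete.

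\medskip\noindent\textbf{Result 3.} \emph{Under condition (\ref{growth}), $g_*$ is the only complete homogeneous dressed metric. Every other homogeneous dressed metric has $f\le f_*$, and its comoving observers have finite proper time to the past or to the future.}\medskip

The growth condition is sharp. Fix $c>0$ and consider the moments of a volume sharply concentrated at $e^{cT^2}$, so that $C=B^3=D=1/A=e^{cT^2}$. Then $AC^2=e^{cT^2}$ and $\alpha=\bar N_o=1$, and $f=1$ gives a complete metric. The function $\rho=(1+cT^2)^{-1/2}$ satisfies
\begin{align}
\mathcal L\rho=\ddot\rho+2cT\dot\rho=-c\,\frac{1+2c^2T^4}{(1+cT^2)^2}\,\rho\ \le\ -\frac{2c}3\,\rho .
\end{align}
Let $m^2\le2c/3$, and let $f$ be the even solution of (\ref{ode}) with $f(0)\in(0,1)$. For $T>0$, as long as $f$ is positive, it decreases and obeys
\begin{align}
\partial_T\left[e^{cT^2}(\rho\dot f-f\dot\rho)\right]\ge e^{cT^2}f\rho\left(m^2f^2-m^2+\tfrac{2c}3\right)\ge0 .
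\end{align}
Hence $f(0)\rho\le f<1$, and the solution exists for all times. The integral of $\rho$ diverges, so every $f(0)\in(0,1)$ gives another complete dressed metric. Gaussian growth at any rate thus allows a continuum of them for small enough masses.

\subsection{Heavy fields}

The factor $f_*$ depends on the whole history of the moments, which is fixed by the state $\Psi_o$ at any one time. For a heavy field it is close to a function of their instantaneous values.

Put $\delta=f_R-\alpha$ and $M=\sup|\mathcal L\alpha|$, and assume that $M$ is finite. Then $\delta(\pm R)=0$ and
\begin{align}
\mathcal L\delta=m^2f_R(f_R+\alpha)\,\delta-\mathcal L\alpha,\qquad f_R(f_R+\alpha)\ge2 .
\end{align}
At a positive maximum of $\delta$ we have $\mathcal L\delta\le0$, so $2m^2\delta\le M$. A negative minimum is treated in the same way. Passing to the limit $R\to\infty$ gives
\begin{align}\label{heavy}
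|f_*-\alpha|\le\frac{M}{2m^2}\qquad\text{at all times}.
\end{align}
Up to a relative error of order $m^{-2}$, the metric $g_*$ is therefore
\begin{align}\label{iso}
\alpha^2\bar g_o=-\langle\hat a^3\rangle\langle\hat a^{-3}\rangle\,dT^2+\frac{\langle\hat a^3\rangle}{\langle\hat a\rangle}\,d\vec x^{\,2}.
\end{align}
These are the lapse and the longitudinal scale factor of (\ref{gn}). In the heavy limit, then, the coefficients found in \cite{DL} along the direction of propagation hold in all three directions.

\subsection{The polymer universe}

We now return to the states $\Psi_o\in\mathcal S$ of Section \ref{polymer}, to which Results 1--3 apply. The scale factor of $g_*$ satisfies $a_*\ge\bar a\ge A^{-1/3}\ge a_0$, by (\ref{jensen}). A causal geodesic of conserved momentum $p$ has affine parameter $\int N_*(\sigma+p^2/a_*^2)^{-1/2}dT$, with $\sigma=1$ if it is timelike and $\sigma=0$ if it is null. Since $N_*\ge1$, this integral diverges in both directions.

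By (\ref{late}), $\alpha$ has the same limit $\alpha_\infty$ at $T\to\pm\infty$, given by
\begin{align}\label{ainf}
\alpha_\infty^4=\frac{\langle\widehat H_G\rangle^2\,\langle\widehat H_G^{-1}\rangle}{\langle\widehat H_G^{1/3}\rangle^3}\ >\ 1 .
\end{align}
The inequality is Jensen's, and it is strict because $\widehat H_G$ has no eigenvectors. For example, the state $|1\rangle$ has $\langle\widehat E^\beta\rangle=\Gamma(2+\beta)$, so $\alpha_\infty^4=4/\Gamma(7/3)^3$. In particular $\alpha$ is bounded. The last remark of Section \ref{polymer} then shows that $\mathcal L\alpha=(\ddot\alpha-\dot A\dot\alpha/A)/\bar N_o^2$ is bounded, so (\ref{heavy}) applies.

To find the limit of $f_*$, let $w(T)=\int_T^\infty A\,dT'$. By (\ref{late}) this function is finite and tends to zero as $T\to+\infty$, and $\mathcal Lw=0$. Given $\epsilon>0$, choose $T_1$ such that $|\alpha-\alpha_\infty|\le\epsilon$ for $T\ge T_1$, and choose $K$ with $Kw(T_1)\ge\sup\alpha$. For $R>|T_1|$, the function $f_R-\alpha_\infty-\epsilon-Kw$ is nonpositive at $T_1$ and at $R$. At a positive maximum in between we would have both $\mathcal Lf_R\le0$ and $f_R>\alpha$, contradicting (\ref{ode}). The same argument gives a lower bound. Hence $|f_*-\alpha_\infty|\le\epsilon+Kw$ for $T\ge T_1$, and so $f_*\to\alpha_\infty$. The past is treated likewise. Inserting (\ref{late}) in (\ref{iso}) gives the following.

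\medskip\noindent\textbf{Result 4.} \emph{For every state in $\mathcal S$ and every $m>0$, $g_*$ is the unique causally geodesically complete homogeneous dressed metric. As $|T|\to\infty$ its coefficients take the Einstein-de Sitter form}
\begin{align}
N_*^2\to\langle\widehat E\rangle\langle\widehat E^{-1}\rangle,\qquad\frac{a_*^2}{a_0^2\,|\omega T|^{4/3}}\to\frac{\langle\widehat E\rangle}{\langle\widehat E^{1/3}\rangle},
\end{align}
\emph{independently of the mass. The anisotropy factor $\alpha$ of (\ref{gn}) tends to $\alpha_\infty>1$.}\medskip

It was expected in \cite{DL} that the anisotropy of (\ref{gn}) is confined to the neighbourhood of the bounce. Equation (\ref{ainf}) shows that it persists, although it can be very small when the energy is sharply peaked. This agrees with the estimate in \cite{AD} that the rainbow deformation stays roughly constant in time.

\subsection{Other backgrounds and clocks}

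Consider a quantum Bianchi I geometry with commuting scale factors $\hat a_i$, and put $\hat a^3=\hat a_1\hat a_2\hat a_3$. In (\ref{heis}) the operator $B\Delta$ is replaced by $\sum_iB_i\partial_i^2$, with $B_i=\langle\hat a^3\hat a_i^{-2}\rangle$. Set
\begin{align}
D=\left(\frac{B_1B_2B_3}A\right)^{1/2},\qquad\alpha^2=\frac CD,\qquad\bar g_o=-AD\,dT^2+\sum_i\frac D{B_i}\,(dx^i)^2 .
\end{align}
The classification is unchanged and leads again to (\ref{ode}). H\"older's inequality gives $B_1B_2B_3\ge\langle\hat a\rangle^3$, so the first two inequalities in (\ref{ineq}) still hold. The third can fail, but the proofs of existence and uniqueness used it only to bound $f_*$ and $N_*$ from below. Thus, if $\inf\alpha>0$, there is a complete mode-independent Bianchi I dressed metric with the mass $m$. Under (\ref{growth}) it is the only complete homogeneous one.

For the scalar-field clock of \cite{AKL,ADL}, the functions $A$, $B$, $C$ are the moments of order $0$, $4$, $6$ of the spectral measure $\mu_T$ of $\hat a(T)$ in the vector $\widehat H_o^{-1/2}\Psi_o$, where $\widehat H_o$ is the background Hamiltonian. Let $\lambda(T)=\int a^3d\mu_T$ and introduce a new time by $dt=\lambda\,dT$. The coefficients become the moments of order $-3$, $1$, $3$ of the probability measure $a^3d\mu_T/\lambda$, exactly as in (\ref{ABC}). Results 1--3 therefore hold in the time $t$, provided that the moments and $\lambda$ are finite and smooth and that $t$ covers $\mathbb{R}$.\footnote{Finiteness is a real restriction for this clock. For generic states of the standard LQC models the moments diverge \cite{KKL}, and then (\ref{mode}) itself is not defined.}

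\section{Conclusions}

We have considered a massive test K-G field on a quantum FRW universe, and asked for a classical space-time on which the whole field propagates with its own mass. Such a space-time exists, and its metric is
\begin{align}\label{final}
g_*=f_*^2\left[-\sqrt{\langle\hat a\rangle^3\langle\hat a^{-3}\rangle}\;dT^2+\sqrt{\frac{\langle\hat a\rangle}{\langle\hat a^{-3}\rangle}}\;d\vec x^{\,2}\right],
\end{align}
with $\phi/f_*$ as the K-G field. Under the sharp growth condition (\ref{growth}), $f_*$ is the only solution of (\ref{ode}) that gives a complete metric, and no local linear redefinition of the field produces another complete homogeneous one.

The metrics of \cite{DL} and \cite{ADL} remain valid descriptions of individual modes, since they reproduce (\ref{mode}). The single transformation (\ref{unitary}) carries all of these descriptions, and the one with a time-dependent mass, into QFT on (\ref{final}). Their dependence on direction and on energy therefore comes from the normalization chosen for the field. Non-parallel modes share one metric, and the Fock representations of QFT on curved space-time apply to all the modes together.

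The fluctuations of the geometry keep a physical role. Scalar fields of different masses have the same light cones, but in general different conformal factors: by (\ref{ode}), a solution common to two masses must satisfy $f=\alpha$ and $\mathcal L\alpha=0$. Moreover, a quartic self-interaction $C\phi^4$ becomes $\alpha^2\sqrt{-g_*}\,\chi^4$, so $\alpha$ reappears in the dimensionless coupling.

Our results take the test-field approximation as given. They do not bear on the mode dependence produced by back-reaction, which has recently been studied for photons and fermions \cite{PP,TKM}. They also assume a homogeneous background. For an inhomogeneous one the conformal factor obeys a cubic wave equation, and we do not know when it has a global positive solution.

\begin{thebibliography}{99}

\bibitem{APS} A. Ashtekar, T. Paw{\l}owski and P. Singh, Phys. Rev. D \textbf{74}, 084003 (2006).

\bibitem{AKL} A. Ashtekar, W. Kami\'nski and J. Lewandowski, Phys. Rev. D \textbf{79}, 064030 (2009), arXiv:0901.0933.

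\bibitem{AAN} I. Agullo, A. Ashtekar and W. Nelson, Phys. Rev. Lett. \textbf{109}, 251301 (2012); Phys. Rev. D \textbf{87}, 043507 (2013).

\bibitem{DLT} A. Dapor, J. Lewandowski and Y. Tavakoli, Phys. Rev. D \textbf{86}, 064013 (2012), arXiv:1207.0671.

\bibitem{DL} A. Dapor and J. Lewandowski, \emph{Metric emerging to massive modes in quantum cosmological space-times}, Phys. Rev. D \textbf{87}, 063512 (2013), arXiv:1211.0161.

\bibitem{TF} Y. Tavakoli and J. C. Fabris, arXiv:1511.08823.

\bibitem{ADL} M. Assanioussi, A. Dapor and J. Lewandowski, \emph{Rainbow metric from quantum gravity}, arXiv:1412.6000.

\bibitem{TLL} R. Gallego Torrom\'e, M. Letizia and S. Liberati, \emph{Phenomenology of effective geometries from quantum gravity}, arXiv:1507.03205.

\bibitem{AD} M. Assanioussi and A. Dapor, \emph{Rainbow metric from quantum gravity: anisotropic cosmology}, arXiv:1606.09186.

\bibitem{Dicke} R. H. Dicke, Phys. Rev. \textbf{125}, 2163 (1962).

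\bibitem{CMOV} J. Cortez, G. A. Mena Marug\'an, J. Olmedo and J. M. Velhinho, \emph{A unique Fock quantization for fields in non-stationary spacetimes}, arXiv:1004.5320.

\bibitem{LRVP} K. Lochan, K. Rajeev, A. Vikram and T. Padmanabhan, Phys. Rev. D \textbf{98}, 105015 (2018).

\bibitem{KHCB} V. Kabel, A.-C. de la Hamette, E. Castro-Ruiz and \v{C}. Brukner, \emph{Quantum conformal symmetries for spacetimes in superposition}, arXiv:2207.00021.

\bibitem{AM} P. Aviles and R. C. McOwen, J. Differential Geom. \textbf{27}, 225 (1988).

\bibitem{PRS} S. Pigola, M. Rigoli and A. G. Setti, \emph{Existence and non-existence results for a logistic-type equation on manifolds}, arXiv:0706.0150.

\bibitem{HP} V. Husain and T. Paw{\l}owski, Phys. Rev. Lett. \textbf{108}, 141301 (2012).

\bibitem{HP2} V. Husain and T. Paw{\l}owski, \emph{Dust reference frame in quantum cosmology}, arXiv:1108.1147.

\bibitem{Boj} M. Bojowald, \emph{Large scale effective theory for cosmological bounces}, arXiv:gr-qc/0608100.

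\bibitem{LM} E. R. Livine and M. Mart\'in-Benito, \emph{Group theoretical quantization of isotropic loop cosmology}, arXiv:1204.0539.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis} (Academic Press, 1980), Theorems VIII.20 and VIII.25.

\bibitem{KKL} W. Kami\'nski, M. Kolanowski and J. Lewandowski, \emph{Dressed metric predictions revisited}, arXiv:1912.02556.

\bibitem{PP} A. Parvizi and T. Paw{\l}owski, \emph{Prism effect in quantum gravity}, arXiv:2607.13012.

\bibitem{TKM} Y. Tavakoli, A. Khaleghi Ardabili and S. Mosaddegh, \emph{Fermionic backreaction on quantum spacetimes: cosmological implications}, arXiv:2607.26318.

\end{thebibliography}

\end{document}
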